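\documentclass{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{2+1 d Georgi-Glashow Model Near Critical Temperature: Beyond Free Fermions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate correlation functions of the magnetic vortex operator $V$ and the Polyakov loop $P$ near the deconfining transition of the 2+1 dimensional Georgi-Glashow model, keeping the interaction between the two Majorana fermions of the dimensionally reduced theory. For any ratio of the two screening masses, we obtain the masses in closed form through two loops, and the normalized order parameters and amplitudes through first order. At $T_c$ the pseudoscalar correlator decays as $l^{-1/2-(1/2-w)^2}e^{-M_cl}$, where $w$ varies continuously with the Higgs mass. To all orders in the interaction, the same $w$ fixes the singularity of the heavy screening mass and the energy of a bound state below $T_c$. We also give the anomalous scalar-pseudoscalar splitting at higher temperatures. This last formula uses a conjectured sine-Gordon form factor, which our two loop result confirms to second order. Finally, for a light Higgs we show that monopoles lower the entropy near $T_c$.
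\end{abstract}
\maketitle

\section{Introduction}

Universality fixes the critical exponents of a deconfining transition. It says little about screening lengths a short way from $T_c$, or about channels that stay massive at the transition. Yet these quantities show what topological excitations do in the hot medium. In QCD the standard example is the difference of the scalar and pseudoscalar screening masses, which measures the anomalous breaking of $U_A(1)$.

Such questions can be studied analytically in the 2+1 dimensional Georgi-Glashow model \cite{polyakov}, where monopoles break a magnetic $U(1)$ symmetry to $Z_2$. Near $T_c$ the model reduces to two Majorana fermions with a four fermi interaction \cite{dkkt}. Akkaya, Ilhan and Kovner \cite{aik} dropped the interaction and estimated the vortex correlators from quasi zero modes, up to normalization. They found equal scalar and pseudoscalar correlation lengths, and suggested that the interaction might split them. They also found a positive monopole contribution to the entropy, in contrast with Yang-Mills theory.

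Several other pieces of the picture are known. Kovchegov and Son \cite{ks} found $T_c$ for any Higgs mass and showed that the fermions in general interact there. They estimated the correlation length parametrically, and left open the quantitative behavior of the string tension near $T_c$. The splitting at high temperature was estimated semiclassically in \cite{kkt}. In statistical mechanics the reduced theory is the scaling limit of the anisotropic Ashkin-Teller model. Without the interaction it factorizes into two Ising models \cite{ising2,lgn}, whose correlators are known exactly \cite{wmtb}. This already implies that the two correlation lengths differ, and we do not count that observation as new. With the interaction, the one loop logarithms in the masses are familiar from spin ladders \cite{snt}, and the Ising singularity of the specific heat has been established rigorously on the lattice at weak coupling \cite{gm}. The case of equal masses is integrable \cite{zam,lz1,lz2,dg}, but the transition occurs when one of the masses vanishes.

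Our aim is to treat the interacting theory with unequal masses quantitatively. To our knowledge the following results are new: the two loop masses, eq.(\ref{masses}); the first order amplitudes, eqs.(\ref{vev}) and (\ref{F}); and the all orders behavior of the pseudoscalar channel at the transition, eqs.(\ref{edge})--(\ref{cusp}). We work within the dimensionally reduced theory, using perturbation theory and low energy effective theory. One further result, the splitting far from $T_c$ in eq.(\ref{split}), relies on a normalization conjectured in \cite{lz2}. The other results do not depend on that conjecture.

The paper is arranged as follows. Sec.~II sets up the reduced theory. In Sec.~III we calculate the screening masses, and in Sec.~IV the expectation values and correlators. Sec.~V deals with the pseudoscalar channel at $T_c$, and Sec.~VI with the splitting at higher temperature. In Sec.~VII we discuss the entropy, and Sec.~VIII is a summary. The integrals are done in the Appendix.

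\section{The theory near the transition.}

\subsection{The model and its two mass scales.}

Let $g$ be the gauge coupling and $M_W$, $M_H$ the vector boson and Higgs masses. We define
\be t=\frac{4\pi T}{g^2},\qquad \lambda=-\ln t,\qquad s=\frac{4\pi M_W}{g^2}\gg1 .\ee
At distances larger than a cutoff $a\sim1/T$ the model is described by the dual photon $\chi$ and its dual field $\tilde\chi$ \cite{dkkt,ks},
\be {\cal L}=\frac{1}{2\pi t}(\partial_\mu\chi)^2-2\zeta\cos2\chi-2\mu\cos\tilde\chi .\label{L}\ee
The two cosines have dimensions $t$ and $1/t$. We normalize an exponential of dimension $\Delta$ so that its two point function is $l^{-2\Delta}$ at short distance. Up to powers of $s$, the monopole and $W$ fugacities are
\be \zeta\sim T^{2-t}e^{-\eta s},\qquad \mu\sim T^{2-1/t}e^{-s/t},\ee
where $\eta$ grows from $1$ to $1.787$ with $M_H/M_W$ \cite{ks}. We treat $\zeta$ and $\mu$ as given.

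The vortex operator and the Polyakov loop are
\be V=e^{i\chi}=\frac{S+i\Pi}{\sqrt2},\qquad P=e^{i\tilde\chi/2}=\frac{\tilde S+i\tilde\Pi}{\sqrt2},\ee
with $S$ the scalar and $\Pi$ the pseudoscalar. Parity forbids the mixed correlator, so that
\be \langle VV^*\rangle+\langle VV\rangle=\langle SS\rangle,\qquad \langle VV^*\rangle-\langle VV\rangle=\langle\Pi\Pi\rangle .\label{VV}\ee
The theory has the duality $t\to1/t$, $\zeta\leftrightarrow\mu$, $V\leftrightarrow P$.

It is convenient to trade the fugacities for masses. Let $M_1$ be the soliton mass of eq.(\ref{L}) at $\mu=0$, and $M_2$ the soliton mass at $\zeta=0$. They are known exactly \cite{zam}:
\be \zeta=\kappa(t)M_1^{2-t},\qquad \mu=\kappa(1/t)M_2^{2-1/t},\qquad
\kappa(t)=\frac{\Gamma(\frac t2)}{\pi\Gamma(1-\frac t2)}\left[\frac{\sqrt\pi\,\Gamma(\frac1{2-t})}{2\Gamma(\frac{t}{4-2t})}\right]^{2-t}.\label{kappa}\ee
The near critical region is the region where $\rho=\ln(M_1/M_2)$ is of order one. To leading order in $s$,
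\be \rho=s\left[\frac1{2t-1}-\frac{\eta}{2-t}\right],\label{rho}\ee
which vanishes at $t_c=(\eta+2)/(2\eta+1)$ \cite{ks}. At the transition, therefore, $0\le\lambda<0.19$ for every Higgs mass.

\subsection{Fermionization.}

At $t=1$ the free boson is equivalent to two critical Ising models, labeled $\pm$. Each has a Majorana fermion $\Psi$, an energy operator $\eps=-\pi\bar\Psi\Psi$, and order and disorder operators $\sigma$ and $\tilde\sigma$. With $r=|z|$, their leading operator products are
\be \eps(z)\eps(0)\sim\frac1{r^2},\qquad \eps(z)\sigma(0)\sim\frac{\sigma(0)}{2r},\qquad \eps(z)\tilde\sigma(0)\sim-\frac{\tilde\sigma(0)}{2r}.\label{ope}\ee
The dictionary is \cite{ising2,lgn}
\be
\begin{split}
&2\cos2\chi=\eps_++\eps_-,\qquad 2\cos\tilde\chi=\eps_+-\eps_-,\\
&S=\sigma_+\sigma_-,\qquad \Pi=\tilde\sigma_+\tilde\sigma_-,\qquad \tilde S=\sigma_+\tilde\sigma_-,\qquad \tilde\Pi=\tilde\sigma_+\sigma_- .
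\end{split}\label{dict}
\ee
For $t\ne1$ it holds up to normalization, and the Lagrangian is
\be {\cal L}=\sum_\pm\left[\frac12\bar\Psi_\pm\slashed\partial\Psi_\pm-\frac{m_\pm}{2\pi}\eps_\pm\right]-\frac{\lambda}{2\pi}\eps_+\eps_-,\qquad m_\pm=m_1\pm m_2,\label{LF}\ee
with $m_1\propto\zeta$ and $m_2\propto\mu$.

To identify the coupling, note that by eq.(\ref{ope}) the last term shifts the dimensions of $\eps_+\pm\eps_-$ to $1\mp\lambda$ at first order, as required. Duality reverses the sign of $\eps_-$. In a regularization that respects it, the coupling is thus odd in $\ln t$, and equals $\lambda$ up to $O(\lambda^3)$.

We denote the physical fermion masses by $M_+>0$ and $M_-$. The latter carries a sign: it is positive below $T_c$, where $\sigma_-$ is ordered, and negative above. Duality acts as $\lambda\to-\lambda$, $M_-\to-M_-$.

One cannot simply set $\lambda=0$ in eq.(\ref{LF}), even for a light Higgs. Perturbation theory in the bare masses involves $\lambda\ln(T/M_+)\sim\lambda s$, and by eq.(\ref{rho}) this changes by an amount of order one across the near critical region. We will see that the large logarithms disappear once $M_1$ and $M_2$ are used as parameters.

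\section{Screening masses across the phase transition.}

\subsection{The two loop calculation.}

The free propagator of mass $M$ is $G(z)=(M-\slashed\partial)K_0(|M|r)/2\pi$. With the points split by $a$ it gives
\be \langle\eps\rangle=M\ln\frac{\Lambda}{|M|},\qquad D(r)\equiv\langle\eps(z)\eps(0)\rangle_c=M^2\left[K_1^2(|M|r)-K_0^2(|M|r)\right],\ee
where $\Lambda=2e^{-\gamma}/a$ and $\gamma$ is Euler's constant.

The fermion $\Psi_\pm$ has the fluctuating mass $m_\pm+\lambda\eps_\mp$. Through second order its self energy consists of the tadpole $\lambda\langle\eps_\mp\rangle$, evaluated with the physical mass, and the sunset diagram $-\lambda^2D_\mp(r)G_\pm(z)$. We cut off the sunset at $r=a$. This is consistent with the tadpole: since $\partial\langle\eps\rangle/\partial M=\int_a^\infty r\,dr\,D$, the bubble common to the two diagrams is regulated in the same way.

On shell we apply the sunset to a spinor $ue^{q\cdot z}$ with $\slashed qu=-Mu$. The angular averages of $e^{-q\cdot z}$ and $(\slashed z/r)e^{-q\cdot z}$ are $I_0(|M|r)$ and $-\slashed qI_1(|M|r)/|M|$. With $L_\pm=\ln(\Lambda/|M_\pm|)$ we obtain
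\be M_\pm=m_\pm+\lambda M_\mp L_\mp-\lambda^2M_\pm\int_a^\infty r\,dr\,D_\mp(r)\,W(|M_\pm|r),\qquad W=K_0I_0+K_1I_1 .\label{gap}\ee
The integral is evaluated in the Appendix. It equals
\be \tfrac12\left(L_\pm^2+L_\pm\right)+\varphi\left(|M_\pm/M_\mp|\right)+C,\label{sunset}\ee
where $C$ is a constant and, for $0<x\le1$,
\be
\begin{split}
\varphi(x)&=-\frac12\ln^2x-\frac{\pi^2}{12}+\sum_{\pm}\frac{(1\mp x)^2}{2x^2}\Big[{\rm Li}_2(\pm x)+\ln x\,\ln(1\mp x)\Big],\\
\varphi(1/x)&=-\frac{\pi^2}{2}x-x^2\varphi(x).
\end{split}\label{phi}
\ee
In particular $\varphi(1)=-\pi^2/4$ and $\varphi'(1)=\pi^2/6$.

Now solve eq.(\ref{gap}) for $m_\pm$ and form the sum $2m_1$ and the difference $2m_2$. In these two combinations each physical mass appears multiplied by
\be 1\mp\lambda L+\tfrac12\lambda^2(L^2+L)=\exp\left[-(1-t^{\pm1})L\right]+O(\lambda^3),\ee
with its own logarithm $L$. The upper sign refers to $m_1$ and the lower to $m_2$. The cutoff thus factors out as $\Lambda^{t-1}$ in $m_1$ and as $\Lambda^{1/t-1}$ in $m_2$. These are the powers required by the exact dimensions of the cosines, which checks the calculation.

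By eq.(\ref{kappa}), $m_1\propto M_1^{2-t}$ and $m_2\propto M_2^{2-1/t}$ with mass independent coefficients. We fix the coefficients by requiring $M_+=M_-=M_1$ at $\mu=0$, and $M_+=-M_-=M_2$ at $\zeta=0$. This eliminates $\Lambda$ and $C$, and we find
\be
\begin{split}
2M_1^{2-t}&=M_+^{2-t}\left(1+\lambda^2h_+\right)+M_-|M_-|^{1-t}\left(1+\lambda^2h_-\right),\\
2M_2^{2-1/t}&=M_+^{2-1/t}\left(1+\lambda^2h_+\right)-M_-|M_-|^{1-1/t}\left(1+\lambda^2h_-\right),
\end{split}\label{masses}
\ee
where
\be h_+=\frac{\pi^2}{4}+\varphi(1/x),\qquad h_-=\frac{\pi^2}{4}+\varphi(x),\qquad x=\frac{|M_-|}{M_+}.\ee
The corrections are $O(\lambda^3)$ in units of $M_+$ and contain no cutoff logarithms. Eq.(\ref{masses}) determines both masses throughout the near critical region, on either side of $T_c$.

\subsection{The critical point and the string tension.}

Setting $M_-=0$ and $M_+=M_c$ in eq.(\ref{masses}) gives, up to $O(\lambda^3)$,
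\be \rho_c=2\lambda\ln2,\qquad M_c=2\sqrt{M_1M_2}\left[1-\left(\frac{\pi^2}{4}-\frac32\ln2\right)\lambda^2\right].\label{crit}\ee
The criterion $M_1\sim M_2$ of \cite{ks} is thereby sharpened to $M_1=4^\lambda M_2$.

Next let $X=M_-/M_+$ be small. In this limit
\be \varphi(x)\to-\tfrac12\ln^2x+\tfrac32\ln x-\tfrac74-\tfrac{\pi^2}{12},\qquad \varphi(1/x)\to-\tfrac{\pi^2}{2}x .\label{small}\ee
The $\ln^2x$ cancels against the expansion of $x^{1-t}$, and the first of eqs.(\ref{masses}) becomes
\be \ln\frac{M_1}{M_+}={\rm const}+X\left[1-\lambda+\lambda\ln x-\frac{3+\pi^2}{12}\lambda^2\right]-\frac{\pi^2}{2}\lambda^2x .\label{near}\ee
The second follows by $\lambda\to-\lambda$, $X\to-X$. In their difference the nonanalytic terms cancel, so that $M_-$ is linear in $\rho-\rho_c$.

Below $T_c$ the operator $\tilde S$ creates the light fermion, and the string tension is $TM_-$. As $T\to T_c$ we get
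\be \sigma_{\rm str}=\frac{TM_c}{2}\left[1+\frac{3+\pi^2}{12}\lambda^2\right](\rho-\rho_c),\qquad \rho-\rho_c\simeq s\,\frac{(2\eta+1)^3}{9\eta}\,(t_c-t),\label{tension}\ee
where the second relation holds to leading order in $s$.

The sum of eq.(\ref{near}) and its dual gives the nonanalytic part of the heavy mass,
\be M_+\big|_{\rm nonan}=\lambda M_-\ln\frac{M_c}{|M_-|}+\frac{\pi^2}{2}\lambda^2|M_-| .\label{cusp2}\ee
We will extend this to all orders in Sec.~V.

\section{Expectation values and correlators of $V$ and $P$.}

\subsection{Matrix elements in the free theory.}

We need two known facts about a single Ising model. Take $M>0$; the case $M<0$ follows by $\sigma\leftrightarrow\tilde\sigma$, $\eps\to-\eps$. First, with rapidity states normalized to $2\pi\delta(\theta-\theta')$ \cite{wmtb},
\be \langle\sigma\rangle=\langle0|\tilde\sigma|\theta\rangle=c_0|M|^{1/8},\qquad c_0=2^{1/12}e^{-1/8}A^{3/2}=1.3578\ldots,\ee
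where $A$ is Glaisher's constant. Second \cite{hecht},
\be \frac{\langle\sigma(0)\eps(z)\rangle_c}{\langle\sigma\rangle}=c(r)\equiv\frac1{2r}\int_0^1dv\,e^{-2|M|r/v}.\label{c}\ee

We also need the corresponding one particle matrix element, averaged over the polar angle $\alpha$ of $z$. It is
\be \int\frac{d\alpha}{2\pi}\,\frac{\langle0|\tilde\sigma(0)\,[\eps(z)-\langle\eps\rangle]|\theta\rangle}{\langle0|\tilde\sigma|\theta\rangle}=c(r)-\frac1r .\label{d}\ee
To derive this, recall that fermions in the presence of $\sigma(0)$ obey Wick's theorem, and that $\tilde\sigma$ is the leading term in the product of a fermion with $\sigma$. The matrix element is thus a correlator of four fermions: the two in $\eps$, one at the origin and the external one. The contraction within $\eps$ gives $c(r)$.

The other two contractions form the determinant of two solutions of the Dirac equation, both of which change sign around the origin. The first solution is the contraction with the fermion at the origin. By rotational invariance its components have the form
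\be r^{-1/2}\left(u_1(r)e^{-i\alpha/2},\ v_1(r)e^{i\alpha/2}\right),\qquad u_1'=-Mv_1,\qquad v_1'=-Mu_1 .\ee
The angular average projects the second solution onto the same partial wave, with radial functions $u_2,v_2$. The averaged determinant is then $(u_1v_2-v_1u_2)/r$, and the numerator is a constant Wronskian. By eq.(\ref{ope}) the total tends to $-1/2r$ at small $r$, while $c\to1/2r$. The constant is therefore $-1$, which proves eq.(\ref{d}).

\subsection{The amplitudes.}

We expand around free fermions with the physical masses. The first order correction to a matrix element is then one insertion of $\frac{\lambda}{2\pi}\int_{r>a}d^2z\,\eps_+\eps_-$, with the expectation value of each $\eps$ subtracted.

The operators must first be normalized. In the massless theory the insertion multiplies the two point function of $\sigma_+\sigma_-$ by
\be 1+\frac{\lambda}{8\pi}\int d^2z\,\frac{l^2}{|z|^2|z-l|^2}=1+\frac\lambda2\ln\frac la .\ee
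Hence $S=a^{\lambda/4}\sigma_+\sigma_-$, and likewise $\Pi=a^{\lambda/4}\tilde\sigma_+\tilde\sigma_-$.

The Appendix gives the two integrals that occur below:
\be \int_a^\infty dr\,c_\pm=-\frac12\Big[\gamma+\ln(2|M_\pm|a)+1\Big],\qquad \int_a^\infty r\,dr\,c_+c_-=-\frac14\Big[\gamma+\ln2a+\frac12+Q\Big],\label{ints}\ee
\be Q=\frac{(M_++|M_-|)^2\ln(M_++|M_-|)-M_+^2\ln M_+-M_-^2\ln|M_-|}{2M_+|M_-|}.\ee

Below $T_c$ the relative correction to $\langle\sigma_+\sigma_-\rangle$ is $\lambda\int r\,dr\,c_+c_-$. The cutoff cancels, and with $N=c_0^2|M_+M_-|^{1/8}$ we find
\be \langle V\rangle=\pm\frac{N}{\sqrt2}\exp\left\{-\frac\lambda4\Big[\gamma+\ln2+\frac12+Q\Big]\right\}.\label{vev}\ee

Above $T_c$ we have $\langle V\rangle=0$. The operators with nonzero expectation values are now $\sigma_+$ and $\tilde\sigma_-$. By eq.(\ref{dict}), $S$ creates the light fermion and $\Pi$ the heavy one. The heavy fermion is stable, since eq.(\ref{LF}) conserves the two fermion parities separately. At large distance
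\be \langle S(0)S(l)\rangle\simeq\frac{F_S^2}{\pi}K_0(|M_-|l),\qquad \langle\Pi(0)\Pi(l)\rangle\simeq\frac{F_\Pi^2}{\pi}K_0(M_+l),\label{corr}\ee
where $F_S$ and $F_\Pi$ are the one particle matrix elements.

Let $i$ label the species that is created and $j$ the other one. By eqs.(\ref{c}) and (\ref{d}), the relative correction to either matrix element is $\lambda\int r\,dr\,c_j\,(1/r-c_i)$. Therefore
\be F_S=N\exp\left\{-\frac\lambda4\Big[\gamma+\ln2+\frac32+2\ln M_+-Q\Big]\right\},\qquad F_\Pi=F_S\left(\frac{M_+}{|M_-|}\right)^{\lambda/2}.\label{F}\ee
The relative errors in eqs.(\ref{vev}) and (\ref{F}) are $O(\lambda^2)$ at fixed $x$. The vortex correlators follow from eq.(\ref{VV}). By duality, the same formulae with $\lambda\to-\lambda$ give $\langle P\rangle$ above $T_c$ and the Polyakov loop correlators below $T_c$.

As a check, take $M_+=|M_-|=M$, where the theory is pure sine-Gordon and $Q=\ln4M$. At $t=1$ and fixed $M$ our results give
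\be \partial_t\ln|\langle V\rangle|=\tfrac14\left[\ln8M+\gamma+\tfrac12\right],\qquad \partial_t\ln F_{S,\Pi}=\tfrac14\left[\ln(M/2)+\gamma+\tfrac32\right].\ee
These agree with the derivatives of the sine-Gordon expressions of \cite{lz1} and \cite{lz2} respectively.

Eq.(\ref{corr}) confirms the conclusion of \cite{aik} that $\langle VV\rangle\approx\langle VV^*\rangle$ at large distance. The difference of the two correlators, however, is positive and contains no term $e^{-|M_-|l}$. The negative term of this form found in \cite{aik} is also excluded by reflection positivity.

\section{The pseudoscalar channel at the critical point.}

The correction to $F_\Pi$ diverges logarithmically as $M_-\to0$. Close to $T_c$ the pseudoscalar channel must therefore be treated to all orders in $\lambda$.

\subsection{The heavy fermion as a line defect.}

For $|M_-|\ll M_+$ the states near threshold in this channel contain one slow heavy fermion and soft light fermions. We replace the heavy particle by a defect along its world line, as is done for mobile impurities \cite{isg} and in heavy particle effective theory \cite{cgt}.

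A light fermion of momentum $k$ gives the heavy one a recoil energy of order $k^2/M_+\ll k$. Recoil is thus irrelevant at threshold, and the wandering of the world line supplies only the usual factor $l^{-1/2}$. The operators allowed on the line are even polynomials in $\Psi_-$ and its derivatives. Only two of them have dimension at most one. The identity renormalizes $M_+$. The other is $\eps_-$, which is quadratic in a free field and does not run.

The light fermion therefore sees the mass $M_--b\,\delta(y)$, where $y$ is the coordinate transverse to the line. In terms of Pauli matrices $\tau_i$, its wave function at energy $E$ obeys
\be \psi'=(iE\tau_3-M_-\tau_1)\psi\quad(y\neq0),\qquad \psi(0^+)=e^{b\tau_1}\psi(0^-).\label{defect}\ee
We parametrize the strength of the defect by $\tanh b=\sin2\pi w$, with $|w|<1/4$.

The number $w$ is fixed by matching. In the free theory $\partial M_+/\partial m_+=1$, so a heavy particle at rest changes $\int dy\,\eps_+$ by $-2\pi$. The light mass is $m_-+\lambda\eps_+$, and hence $b=2\pi\lambda$ at first order. Duality maps the critical point to itself with $\lambda\to-\lambda$ and $b\to-b$. Thus
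\be w=\lambda+O(\lambda^3),\qquad \lambda=\ln\frac{g^2}{4\pi T_c}\simeq\ln\frac{2\eta+1}{\eta+2}.\label{w}\ee

Eq.(\ref{defect}) describes the well known Ising defect line \cite{defect}. Its bound state was found in \cite{dms1}, and exponents at a junction of two such lines are given in \cite{irt}. We rederive what we need in our parametrization.

\subsection{The correlator at $T_c$.}

The operator $\Pi=\tilde\sigma_+\tilde\sigma_-$ starts the line and inserts $\tilde\sigma_-$ at its end. To find the dimension of this endpoint at $M_-=0$, we map the plane to a cylinder of circumference $2\pi$. The line runs along the cylinder, and the fermion is periodic.

Periodicity requires ${\rm tr}\,(e^{2\pi iE\tau_3}e^{b\tau_1})=2$, that is $\cos2\pi E=\cos2\pi w$. The positive energies are $|n+w|$ with integer $n$. The finite part of the vacuum energy $-\frac12\sum_n|n+w|$ is $\frac12(w^2-|w|+\frac16)$. Adding the conformal anomaly term $1/24$ gives the dimension $\frac12(\frac12-|w|)^2$. Filling the lowest mode gives $\frac12(\frac12+|w|)^2$.

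These two states correspond to $\sigma_-$ and $\tilde\sigma_-$. To first order the line adds $\lambda\int dr\,\eps_-$ to the action, which by eq.(\ref{ope}) lowers the dimension of $\tilde\sigma_-$ by $\lambda/2$. So $\tilde\sigma_-$ has dimension $\frac12(\frac12-w)^2$, and for $M_cl\gg1$
\be \langle\Pi(0)\Pi(l)\rangle\big|_{T_c}\propto\frac{e^{-M_cl}}{l^{\,1/2+(1/2-w)^2}},\qquad
\langle\tilde\Pi(0)\tilde\Pi(l)\rangle\big|_{T_c}\propto\frac{e^{-M_cl}}{l^{\,1/2+(1/2+w)^2}} .\label{edge}\ee

Although the transition is of Ising type, these exponents are not universal. With $w\approx\lambda$, the first falls from $3/4$ for a light Higgs to about $0.6$ for a heavy one. Just above $T_c$ the power law is cut off at $l\sim1/|M_-|$, so that $F_\Pi\propto|M_-|^{(1/2-w)^2/2}$. To first order this exponent is $1/8-\lambda/2$, in agreement with eq.(\ref{F}).

\subsection{The masses close to $T_c$.}

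For $M_-\ne0$ let $k=\sqrt{M_-^2-E^2}$. In the eigenbasis of $\tau_1$, the solutions of eq.(\ref{defect}) that decay to the left and to the right are proportional to $(iE,\,M_-+k)$ and $(iE,\,M_--k)$. Their Wronskian across the defect, divided by its value at $b=0$, is
\be \cosh b\,\left[1-\frac{M_-}{k}\sin2\pi w\right].\label{jost}\ee

For $wM_->0$ this vanishes at $E=|M_-|\cos2\pi w$. By eq.(\ref{w}) a finite Higgs mass gives $w>0$, so the bound state exists just below $T_c$. In that phase $\Pi$ creates one fermion of each kind, and its screening mass is
\be M_\Pi=M_++M_-\cos2\pi w+o(M_-).\label{bound}\ee
A state with the quantum numbers of the dual photon thus lies below the two fermion threshold right up to the transition.

The defect also shifts the vacuum energy of the light fermion. The shift is $-\frac1{2\pi}\int_0^{\sim M_c}d\omega$ of the logarithm of eq.(\ref{jost}) at $E=i\omega$. The part of the integrand odd in $M_-$ behaves as $1/\omega$ for $\omega\gg|M_-|$, and produces a logarithm. The even part, after dropping the constant $\ln\cosh b$, contributes
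\be -\frac1{4\pi}\int_0^\infty d\omega\,\ln\frac{\omega^2+M_-^2\cos^22\pi w}{\omega^2+M_-^2}=\frac{|M_-|}{4}\,(1-\cos2\pi w).\ee
Altogether
\be M_+=M_c+\frac{\sin2\pi w}{2\pi}\,M_-\ln\frac{M_c}{|M_-|}+\frac{\sin^2\pi w}{2}\,|M_-|+{\rm const}\cdot M_-+o(M_-).\label{cusp}\ee
The heavy screening mass has an infinite slope at $T_c$, an effect absent for free fermions. Expanding in $w$ reproduces both terms of eq.(\ref{cusp2}). That equation was obtained without the static approximation, so the agreement tests the effective description.

\section{Scalar vs pseudoscalar at higher temperature.}

Above the near critical region the parameter $\zeta M_2^{t-2}$ is exponentially small in $s$. We can then expand in $\zeta$ at any fixed $t>t_c$.

At $\zeta=0$ the theory is the sine-Gordon model of $\tilde\chi$, and $V$ and $V^*$ create its solitons. The perturbation $-\zeta(V^2+V^{*2})$ turns a soliton into an antisoliton. In first order form factor perturbation theory \cite{dms2}, the mass matrix acquires the off diagonal element $-\zeta{\cal F}/M_2$. Here ${\cal F}$ is the two soliton form factor of $V^2$ at rapidity difference $-i\pi$. The eigenstates are the scalar and the pseudoscalar. The shift $\chi\to\chi+\pi/2$ exchanges them and reverses $\zeta$, so their splitting has no term of order $\zeta^2$.

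The normalization of this form factor was conjectured in \cite{lz2}, eqs.(2.12) and (3.1). For the spinless operator of topological charge two, and with $\xi=1/(2t-1)$, it gives
\be {\cal F}=\sqrt{\frac8\xi}\left[\frac{\sqrt\pi M_2\Gamma(\frac{3+\xi}2)}{\Gamma(\frac\xi2)}\right]^t
\exp\int_0^\infty\frac{du}{u}\left\{\frac{e^{-2(1+\xi)u}-1}{4\sinh\xi u\,\sinh(1+\xi)u\,\cosh u}+\frac1{2\sinh\xi u}-te^{-2u}\right\}.\label{LZ}\ee
Simplifying as in the Appendix, we obtain
\be M_\Pi-M_S=2\zeta B(t)M_2^{t-1},\qquad B(t)=\frac{\sqrt{8\pi}}{\xi}\left[\frac{\sqrt\pi\,\Gamma(\frac{3+\xi}2)}{\Gamma(\frac\xi2)}\right]^te^{J(\xi)},\label{split}\ee
\be J(\xi)=\int_0^\infty\frac{du}{u}\left[\frac{\tanh u}{e^{2\xi u}-1}-\frac{e^{-2u}}{2\xi}\right].\ee
The sign is fixed at $t=1$ by eq.(\ref{corr}), and $B$ never vanishes. The semiclassical estimate of \cite{kkt} has the same structure without the coefficient. The power printed there is $t/2-1$, whereas the dimension of $\zeta$ requires $t-1$.

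Eqs.(\ref{masses}) and (\ref{split}) both apply when $|\lambda|\ll1$ and $M_1\ll M_2$. Put $M_+=M_2+d$ and $M_-=-M_2+d$ in eq.(\ref{masses}). Since $\varphi'(1)=\pi^2/6$, we have $h_\pm=\pm\pi^2d/3M_2$, and
\be M_\Pi-M_S=2d=\frac{2M_1^{2-t}M_2^{t-1}}{2-t+\pi^2\lambda^2/3}.\ee
Agreement with eq.(\ref{split}) requires
\be \ln\left[\kappa(t)B(t)\right]=(t-1)+\left(\frac12-\frac{\pi^2}{3}\right)(t-1)^2+O\left((t-1)^3\right).\label{check}\ee
We verify this in the Appendix. The two calculations are independent, so this tests both our two loop result and the conjectured eq.(\ref{LZ}).

\section{The monopole contribution to entropy.}

We now return to the light Higgs regime of \cite{aik}, where $|\lambda|\ll1$ near $T_c$. Let $Tf(\zeta,\mu)$ be the free energy per unit area. As in \cite{aik}, the monopole contribution is defined by
\be \Delta f=f(\zeta,\mu)-f(0,\mu)=f(\zeta,0)+f_{\rm mix},\qquad \Delta{\cal S}=-\frac{\partial(T\Delta f)}{\partial T},\ee
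where we set $f(0,0)=0$. The term $f_{\rm mix}$ involves both fugacities and is ultraviolet finite. It is a scaling function of order $M_1^2$, with a finite first derivative at the transition.

The remaining term is the sine-Gordon vacuum energy \cite{zam}, plus the cutoff dependent part of the pair contribution $-\zeta^2\int_{r>a}d^2z\,r^{-2t}$:
\be f(\zeta,0)=-\frac{M_1^2}{4}\tan\frac{\pi t}{4-2t}+\frac{m^2}{4\pi(1-t)},\qquad m=2\pi\zeta a^{1-t}.\ee
Define $L$ by $M_1=me^{(1-t)L}$. By eq.(\ref{kappa}), $L=\ln(T/M_1)+O(1)\simeq s$. The poles at $t=1$ cancel, leaving
\be \Delta f=-\frac{m^2}{2\pi}\int_0^Ldy\,e^{2(1-t)y}+O(M_1^2).\ee

The derivative of the explicit $t$ in the exponent is at least of order $M_1^2\,s\min(s,1/|\lambda|)$. The derivatives of $L$ and of the $O(M_1^2)$ term are only of order $M_1^2s$, while $m$ varies as a power of $T$. Up to relative corrections of order $\lambda$ and $1/s$ we obtain
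\be \Delta{\cal S}=-\frac{m^2}{\pi}\int_0^Ldy\,y\,e^{2(1-t)y}<0 .\label{entropy}\ee
Heating binds the monopole pairs more tightly and lowers their statistical weight. This dominant effect is lost if $t$ is set to one before differentiating.

The smaller term retained in \cite{aik} is in fact negative as well. The free energy difference given there increases with $m_2$, and $m_2$ increases with $T$, so the positive entropy quoted there has the wrong sign. Monopoles therefore reduce the entropy. The deviation from the free gas in 3+1 dimensional Yang-Mills theory has the same sign \cite{boyd}.

\section{Conclusions.}

We have included the four fermi interaction in the near critical Georgi-Glashow model. When the fugacities are traded for the two soliton masses, the expansion parameter at the transition is below $0.19$ for every Higgs mass. We obtained the screening masses, the critical point and the string tension through second order in this parameter. We also obtained the order parameters and the long distance correlators, with their normalization, through first order.

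The interaction has qualitative effects in the pseudoscalar channel. At $T_c$ the power prefactor of the correlator depends on the Higgs mass. The heavy screening mass has a $(T-T_c)\ln|T-T_c|$ singularity, and a bound state is present just below $T_c$. A single number $w$ governs all three effects. Eliminating it gives relations without free parameters, which could be tested on the lattice.

Some questions remain open. We have not calculated the $\lambda^3$ terms, which may matter for a heavy Higgs, or the prefactors that relate $\zeta$ and $\mu$ to the three dimensional couplings. Beyond second order in $t-1$, the coefficient in eq.(\ref{split}) rests on the conjecture of \cite{lz2}.

\section{Appendix.}

\subsubsection{The sunset integral:}

Write $D=r^{-2}+(D-r^{-2})$ in eq.(\ref{gap}). We have $W(y)\to-\ln(y/2)-\gamma+\frac12$ at small $y$, and $W\to1/y$ at large $y$. The first piece therefore gives $\frac12(L_\pm+\frac12)^2$ plus a constant. The second is finite as $a\to0$ and defines
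\be \varphi(x)=\int_0^\infty y\,dy\left[K_1^2(y)-K_0^2(y)-y^{-2}\right]W(xy).\ee
This establishes the form of eq.(\ref{sunset}). For $0<{\rm Re}\,p<\frac12$ the standard Mellin transforms of $I_\nu K_\nu$ and $K_\nu^2$ give
\be \int_0^\infty dy\,y^{2p-1}W=\frac{\Gamma(p)^2\Gamma(\frac12-p)}{4\sqrt\pi\,\Gamma(2-p)},\qquad
\int_0^\infty dy\,y^{1-2p}\left[K_1^2-K_0^2-y^{-2}\right]=\frac{\sqrt\pi\,\Gamma(1-p)^2\Gamma(-p)}{4\Gamma(\frac32-p)} .\ee
By Parseval's formula
\be \varphi(x)=-\frac{\pi^2}{4}\int_{{\rm Re}\,p=1/4}\frac{dp}{2\pi i}\,\frac{x^{-2p}}{\sin^2\pi p}\left[\frac1p+\frac1{p-1}-\frac2{p-\frac12}\right].\ee
For $x\le1$ we close the contour to the left. The triple pole at $p=0$ gives the first expression in eq.(\ref{small}). The double pole at $p=-n$ gives
\be \frac{x^{2n}}4\left\{\frac1{n^2}+\frac1{(n+1)^2}-\frac2{(n+\frac12)^2}-2\ln x\left[\frac1n+\frac1{n+1}-\frac2{n+\frac12}\right]\right\}.\ee
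Summing over $n\ge1$ and using ${\rm Li}_2(x^2)=2{\rm Li}_2(x)+2{\rm Li}_2(-x)$ yields the first line of eq.(\ref{phi}). The second line follows by substituting $p\to1-p$ and moving the contour back across the pole at $p=\frac12$.

\subsubsection{The amplitude integrals:}

Insert eq.(\ref{c}) and use $\int_a^\infty dr\,e^{-kr}/r\to-\gamma-\ln ka$. Eq.(\ref{ints}) then follows from
\be \int_0^1dv\,\ln\frac1v=1,\qquad \int_0^1dv\int_0^1dv'\,\ln\left(\frac{M_+}{v}+\frac{|M_-|}{v'}\right)=Q+\frac12 .\ee

\subsubsection{The function $B(t)$:}

The first two terms in the braces of eq.(\ref{LZ}) add up to
\be \frac1{e^{\xi u}+1}+\frac{\tanh u}{e^{2\xi u}-1}.\ee
Eq.(\ref{split}) follows from $t=\frac12+\frac1{2\xi}$ and
\be \int_0^\infty\frac{du}u\left[\frac1{e^{\xi u}+1}-\frac{e^{-2u}}2\right]=\frac12\ln\frac\pi\xi .\ee
The same integral with $\xi=2$ gives $J(1)=\frac12\ln\frac\pi2$. Differentiating $J$ under the integral sign,
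\be J'(1)=\int_0^\infty du\left[\frac{e^{-2u}}{2u}-\frac1{\sinh2u}\right]=-\frac{\gamma+\ln2}{2},\qquad
J''(1)=\int_0^\infty du\left[\frac{u}{\sinh^2u}-\frac{e^{-2u}}{u}\right]=1+\gamma .\ee
Expanding the Gamma functions as well, we find through second order
\be
\begin{split}
\ln\frac{B(t)}{2\pi}&=(1+\gamma-\ln2)(t-1)+\left(\frac12-\frac{\pi^2}6\right)(t-1)^2,\\
\ln\left[2\pi\kappa(t)\right]&=(\ln2-\gamma)(t-1)-\frac{\pi^2}6(t-1)^2 .
\end{split}
\ee
The sum of the two lines is eq.(\ref{check}).

\end{document}
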